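\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tcS}{\widetilde{\mathcal{S}}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
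\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\allowdisplaybreaks

\title{A closed formula for the Maffei--Nakajima isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Maffei--Nakajima isomorphism from a quiver variety of type A to a Slodowy variety is defined by a nonlinear system of matrix equations. Im, Lai and Wilbert solved this system for complete flags under a vanishing assumption. We solve it in closed form with no assumption, for all dimension vectors and all deformation parameters. The solution is a chain of Darboux transformations of matrix Bessel operators, and its entries are sums over paths in the quiver with explicit rational weights. This gives formulas for the matrix and the flag attached to every point of the quiver variety, and for the inverse map. As applications, we show that all coefficients of Maffei's solution are positive, and we express the Kostant section of $\mathfrak{gl}_N$ through the logarithm of the Br\'ezin--Gross--Witten series.
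\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================

\subsection{An overview}
Every quiver variety of type A is isomorphic to a Slodowy variety, whose points are pairs $(u,F_\bullet)$ of a matrix in a Slodowy slice and a compatible partial flag. This was conjectured by Nakajima \cite{Na94} and proved by Maffei \cite[Theorem~8]{Maf05}. Maffei enlarges a quiver representation by unknown linear maps $\alpha_i,\beta_i$ subject to quadratic equations, and shows by a double induction that these equations have exactly one solution. The induction does not give a closed formula.

Im, Lai and Wilbert wrote down the solution and the resulting flag in the case of complete flags, under a vanishing assumption \cite[Lemmas~4.1, 4.5 and Theorems~4.2, 4.6]{ILW22}. Let $C_l$ be the endomorphism of the framing space $D=\bigoplus_j D_j$ obtained by travelling down the quiver to the vertex $l$ and back up (see \eqref{def:C}). Their solution is valid exactly when $C_l=0$ for all $l\geq2$ (Corollary~\ref{cor:ILW}). This locus contains the Springer fiber, which suffices for their study of irreducible components, but it is in general a proper closed subset.

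Our main result is the solution at every point, for all dimension vectors and all deformation parameters (Theorem~\ref{thm:sol}), together with the flag realization and its inverse (Theorem~\ref{thm:flag}). We realize the auxiliary spaces as spaces of principal parts of Laurent series in a variable $s$. If $J$ acts on $D_j$ by $j$ and $x$ is the base point of the slice, the answer is
\begin{equation}\label{eq:intro1}
\begin{gathered}
\alpha_i=s\partial_s+J-i+s(\kappa_{i+1}-\kappa_i),\qquad
\beta_i=-\partial_s+\kappa_{i+1}-\kappa_i,\\
u=x+2s\kappa_0'+\kappa_0+[J,\kappa_0].
\end{gathered}
\end{equation}
Here $\kappa_i(s)$ is a corner of the logarithmic derivative of a Wronskian matrix of Bessel functions. It is also a sum over zigzag paths $\gamma$ in the quiver. When the deformation parameter is zero,
\begin{equation}\label{eq:intro2}
\kappa_0=\sum_\gamma \wt(\gamma)\,C_\gamma\, s^{|\gamma|},
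\qquad
F_l=G\inv\ker\begin{pmatrix}A_{1\to l}\Gamma_{\to1}&A_{2\to l}\Gamma_{\to 2}&\cdots&\Gamma_{\to l}\end{pmatrix},
\end{equation}
where $C_\gamma$ is the composite of the quiver maps along $\gamma$, and $\wt(\gamma)$ is a positive rational number given by an elementary integral. The kernel in \eqref{eq:intro2} is the one found in \cite{ILW22}. The correction $G$ is a unipotent matrix, given by a second sum over paths (Proposition~\ref{prop:paths}).

Apart from \cite{ILW22}, the closest earlier work is that of Mirkovi\'c--Vybornov \cite{MV22}. They obtain an explicit isomorphism by replacing the Slodowy slice with a slice of block companion matrices, and they also treat deformations. The two slices are isomorphic by unipotent conjugation, as shown by Webster--Weekes--Yacobi \cite[\S5]{WWY20}. Another approach, through bow varieties, is given in \cite{Na26}. Thus the existence of the isomorphisms below is known, also in the deformed case. Passing from the Slodowy slice to companion matrices is the easy direction, and is familiar from $W$-algebras (cf.\ \cite[\S4.3]{CFP11}, \cite{DKV16}). Maffei's map requires the opposite direction, and to our knowledge Proposition~\ref{prop:slice} is the first closed formula for it. The choice of slice matters in applications: it is Maffei's map that is restricted to fixed points in \cite{HL14,Li19} to obtain Slodowy varieties of classical type.

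The analytic tools are classical. We use Crum's Wronskian formula for iterated Darboux transformations \cite{Cr55}, in a matrix form (cf.\ \cite{EGR97}), applied to a Bessel operator (cf.\ \cite{DG86}). The new observation is that Maffei's system is a truncated matrix version of the dressing chain of Veselov--Shabat \cite{VS93}. We prove everything that we need from these theories.

\subsection{Organization}
Section~\ref{sec:setup} fixes notation and puts Maffei's system in a compact form. In Section~\ref{sec:Bessel} we parametrize the Slodowy slice by matrix polynomials. Section~\ref{sec:main} contains the main theorems and two examples. In Section~\ref{sec:appl} we prove positivity, determine the range of the formulas of \cite{ILW22}, and compute the Kostant section.

%=============================================
\section{Quiver varieties and Slodowy varieties}\label{sec:setup}
%=============================================

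\subsection{Nakajima quiver variety $M_\theta(d,v)$}
Fix $n\geq2$, a parameter $\theta=(\theta_1,\dots,\theta_n)\in\CC^n$, and complex vector spaces $D_i,V_i$ of arbitrary finite dimensions $d_i,v_i$ for $1\leq i\leq n-1$. These spaces are zero for all other indices. We consider linear maps
\[
A_i:V_i\to V_{i+1},\quad B_i:V_{i+1}\to V_i,\quad \Gamma_i:D_i\to V_i,\quad \Delta_i:V_i\to D_i .
\]

\begin{defn}[cf.\ \cite{Na98,Maf05}]
The quadruple $(A,B,\Gamma,\Delta)$ is \emph{admissible} if
\begin{equation}\label{eq:ADHM}
B_iA_i+\theta_{i+1}=A_{i-1}B_{i-1}+\Gamma_i\Delta_i+\theta_i\qquad(1\leq i\leq n-1).
\end{equation}
It is \emph{stable} if, in addition, the images of the $\Gamma_i$ generate $\bigoplus_iV_i$ under $A$ and $B$. The \emph{quiver variety} $M_\theta(d,v)$ is the geometric quotient of the set of stable quadruples by $\prod_i\mathrm{GL}(V_i)$.
\end{defn}

Let $D=\bigoplus_jD_j$, let $P_j$ be the projection onto $D_j$, and let $J=\sum_jjP_j$. The symbols $D_{\geq l}$, $P_{\geq l}$, $D_{>l}$, $P_{>l}$ denote the corresponding sums. Maps defined on $D_{\geq l}$ are extended by zero to $D$ unless we say otherwise. Put $A_{l\to j}=A_{j-1}\cdots A_l$ and
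\begin{equation}\label{def:C}
\Gamma_{\to l}=\sum_{k\geq l}B_l\cdots B_{k-1}\Gamma_kP_k,\qquad
\Delta_{l\to}=\sum_{j\geq l}\Delta_jA_{l\to j},\qquad
C_l=\Delta_{l\to}\Gamma_{\to l}\in\End(D_{\geq l}).
\end{equation}

\subsection{Slodowy variety $\tcS_\theta(d,v)$}
Let $D_j^{(a)}$ be a copy of $D_j$, with elements $z^{(a)}$ for $z\in D_j$. For $i\geq0$ put
\[
D'_i=\bigoplus_{j>i}\ \bigoplus_{a=1}^{j-i}D_j^{(a)},\qquad \tV_i=V_i\oplus D'_i .
\]
Define $x_i,y_i\in\End(D'_i)$ and $\iota_i:D_{>i}\to D'_i$ by
\[
x_iz^{(a)}=z^{(a-1)},\qquad y_iz^{(a)}=a(j-i-a)z^{(a+1)},\qquad \iota_iz=z^{(j-i)}\qquad(z\in D_j),
\]
where $z^{(0)}=0$. Let $\pi_i:D'_i\to D_{>i}$ be the projection onto the summands with $a=1$. The \emph{Slodowy slice} is the affine space
\[
\cS_i=\{u\in\End(D'_i)\mid[u-x_i,y_i]=0\}.
\]
We write $W,x,y,\iota,\pi,\cS$ for $D'_0,x_0,y_0,\iota_0,\pi_0,\cS_0$. Thus $x$ has $d_j$ Jordan blocks of size $j$.

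\begin{defn}
The \emph{Slodowy variety} $\tcS_\theta(d,v)$ consists of the pairs $(u,F_\bullet)$, where $u\in\cS$ and $0=F_0\subseteq\dots\subseteq F_n=W$, such that $\dim W/F_l=\dim\tV_l$ and $(u-\theta_l)F_l\subseteq F_{l-1}$ for $1\leq l\leq n$.
\end{defn}

\subsection{Maffei's system}
In a linear map $D'_i\to D'_{i'}$, we give the block $D_k^{(b)}\to D_j^{(a)}$ the \emph{degree}
\[
\min(a-b,\ a-b+k-j).
\]
Let $\Fil^r$ consist of the maps whose blocks of degree less than $r$ vanish. Then $\Fil^r\Fil^{r'}\subseteq\Fil^{r+r'}$ and $x_i\in\Fil^{-1}$. Define $\alpha_i^0:D'_i\to D'_{i+1}$ by $z^{(a)}\mapsto z^{(a-1)}$, and $\beta_i^0:D'_{i+1}\to D'_i$ by $z^{(a)}\mapsto z^{(a)}$.

\begin{defn}
Fix an admissible quadruple. \emph{Maffei's system} asks for maps $\tA_i:\tV_i\to\tV_{i+1}$ and $\tB_i:\tV_{i+1}\to\tV_i$, for $0\leq i\leq n-2$, of the form
\begin{equation}\label{eq:shape}
\tA_i=\begin{pmatrix}A_i&\Gamma_{\to i+1}\pi_i\\0&\alpha_i\end{pmatrix},\qquad
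\tB_i=\begin{pmatrix}B_i&0\\ \iota_i\Delta_{i+1\to}&\beta_i\end{pmatrix},
\end{equation}
such that, with $\tA_{n-1}=0$ and $\tB_{n-1}=0$,
\begin{enumerate}[(M1)]
\item $\alpha_i\in\alpha_i^0+\Fil^0$ and $\beta_i\in\beta_i^0+\Fil^1$;
\item $\tB_i\tA_i+\theta_{i+1}=\tA_{i-1}\tB_{i-1}+\theta_i$ for $1\leq i\leq n-1$;
\item the lower right corner of $\tB_i\tA_i$ lies in $\cS_i$.
\end{enumerate}
\end{defn}

For $\theta=0$ these are the conditions of \cite[Definition~16 and Lemma~18]{Maf05}, and the Maffei--Nakajima isomorphism is
\begin{equation}\label{def:tphi}
\tphi:[A,B,\Gamma,\Delta]\mapsto(u,F_\bullet),\qquad u=\tB_0\tA_0+\theta_1,\quad F_l=\ker(\tA_{l-1}\cdots\tA_0).
\end{equation}

\begin{lemma}\label{lem:chain}
Condition (M1) implies
\begin{equation}\label{eq:ends}
\alpha_i\iota_i=\iota_{i+1},\qquad\pi_i\beta_i=\pi_{i+1}.
\end{equation}
Given (M1), conditions (M2) and (M3) hold if and only if there are $u_i\in\cS_i$ with
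\begin{equation}\label{eq:chain}
u_i=\beta_i\alpha_i+\iota_iC_{i+1}\pi_i+\theta_{i+1},\qquad u_{i+1}=\alpha_i\beta_i+\theta_{i+1}\qquad(0\leq i\leq n-2).
\end{equation}
In that case $u=u_0$.
\end{lemma}
\begin{proof}
The blocks of $\alpha_i$ with source $D_k^{(k-i)}$ have degree at most $-1$, and the blocks of $\beta_i$ with target $D_j^{(1)}$ have degree at most $0$. This gives \eqref{eq:ends}. Using also $\pi_{i-1}\iota_{i-1}=P_i$ and \eqref{def:C}, we find for $i\geq 1$ that
\[
\tB_i\tA_i=\begin{pmatrix}B_iA_i&\Gamma_{\to i}\pi_i\\ \iota_i\Delta_{i\to}&\beta_i\alpha_i+\iota_iC_{i+1}\pi_i\end{pmatrix},\quad
\tA_{i-1}\tB_{i-1}=\begin{pmatrix}A_{i-1}B_{i-1}+\Gamma_i\Delta_i&\Gamma_{\to i}\pi_i\\ \iota_i\Delta_{i\to}&\alpha_{i-1}\beta_{i-1}\end{pmatrix},
\]
while $\tB_0\tA_0=\beta_0\alpha_0+\iota C_1\pi$. By \eqref{eq:ADHM}, only the lower right corners give a condition.
\end{proof}

%=============================================
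\section{Slodowy slices via Bessel operators}\label{sec:Bessel}
%=============================================

This section involves only the graded space $D$. Each statement about $W=D'_0$ applies to $D'_i$ after replacing $(D,J)$ by $(D_{>i},J-i)$.

\subsection{Companion matrices}
Let $\pr_l=\pi x^{l-1}:W\to D_{\geq l}$ be the projection onto the \emph{$l$th column} $\bigoplus_{j\geq l}D_j^{(l)}$. Let $\cP$ be the affine space of matrix polynomials
\[
L(t)=t^J-\sum_{l\geq1}c_lt^{l-1},\qquad c_l\in\End(D_{\geq l}).
\]
Equivalently, $P_j(L-t^J)P_k$ has degree less than $\min(j,k)$ in $t$. The \emph{companion matrix} of $L$ is
\[
X_L=x+\iota\sum_lc_l\pr_l\ \in\ x+\Fil^0 .
\]
These matrices form the slice of \cite{MV22}. Directly from the definition,
\begin{equation}\label{eq:comp}
P_{\geq l}\,\pi X_L^{l-1}=\pr_l,\qquad P_j\pi X_L^j=P_j\sum_lc_l\pr_l .
\end{equation}
For $Q=\sum_mq_mt^m\in\End(D)[t]$ and $u\in\End(W)$, put $Q[u]=\sum_mq_m\pi u^m:W\to D$.

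\begin{lemma}\label{lem:comp}
Let $u\in x+\Fil^0$.
\begin{enumerate}[(a)]
\item There are unique $g\in1+\Fil^1$ and $L_u\in\cP$ with $gug\inv=X_{L_u}$. They depend polynomially on $u$.
\item $L_u$ is the only $L\in\cP$ with $L[u]=0$, and $L_{u+\iota c\pi}=L_u-c$ for $c\in\End(D)$.
\item We have $\bigcap_m\ker\pi u^m=0$ and $\sum_mu^m\iota(D)=W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $1+\Fil^1$ is a unipotent group. Its elements satisfy $\pi g=\pi$ and $g\iota=\iota$, and conjugation by them preserves $x+\Fil^0$. By \eqref{eq:comp}, the only candidate for $g$ is given by $\pr_lg=P_{\geq l}\pi u^{l-1}$. It lies in $1+\Fil^1$ because $u^m-x^m\in\Fil^{1-m}$. By construction, $gug\inv-x\in\Fil^0$ takes values in $\iota(D)$. Since the block $D_k^{(l)}\to D_j^{(j)}$ has degree $\min(j,k)-l$, this proves (a).

If $L_u$ and $L$ have coefficients $c_l$ and $c'_l$, then \eqref{eq:comp} gives $L[u]g\inv=\sum_l(c_l-c'_l)\pr_l$. Also $g(u+\iota c\pi)g\inv=X_{L_u}+\iota c\pi=X_{L_u-c}$. This proves (b).

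The first claim of (c) holds because $g$ is injective. For the second, the map $z^{(k-m)}\mapsto u^m\iota z$, for $z\in D_k$ and $0\leq m<k$, also lies in $1+\Fil^1$.
\end{proof}

\subsection{Principal parts}\label{sec:pp}
Write $\partial=d/ds$. We identify $D'_i$ with the image of $s^{i-J}D[[s]]$ in $D((s))/D[[s]]$ by
\begin{equation}\label{eq:model}
z^{(a)}=\frac{(j-i-a)!}{(a-1)!}\,s^{a-j+i-1}z\qquad(z\in D_j,\ 1\leq a\leq j-i).
\end{equation}
Applying each operator to \eqref{eq:model} shows that
\begin{equation}\label{eq:dict}
y_i=s,\qquad\alpha_i^0=s\partial+J-i,\qquad\beta_i^0=-\partial,\qquad x_i=\beta_i^0\alpha_i^0=-s\partial^2-(J-i+1)\partial .
\end{equation}
If multiplication by $f=\sum_mf_ms^m\in\End(D)[[s]]$ maps $D'_i$ to $D'_{i'}$, then its block $D_k^{(b)}\to D_j^{(a)}$ is
\begin{equation}\label{eq:block}
\frac{(a-1)!\,(k-i-b)!}{(b-1)!\,(j-i'-a)!}\,P_jf_mP_k,\qquad m=a-b+k-j+i'-i .
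\end{equation}

Let $\cR$ be the ring of those $f\in\End(D)[[s]]$ for which $P_jfP_k$ is divisible by $s^{k-j}$ whenever $k>j$. By \eqref{eq:block}, each $f\in\cR$ induces maps
\begin{equation}\label{eq:Rdeg}
f:D'_i\to D'_i\ \text{ in }\Fil^0,\qquad sf:D'_i\to D'_{i+1}\ \text{ in }\Fil^0,\qquad f:D'_{i+1}\to D'_i\ \text{ in }\Fil^1 .
\end{equation}
The centralizer of $y$ is $\End_{\CC[s]}(W)$, which is the image of $\cR$. Hence
\begin{equation}\label{eq:dim}
\cS\subseteq x+\Fil^0,\qquad \dim\cS=\sum_{j,k}\min(j,k)\,d_jd_k=\dim\cP .
\end{equation}
In other words, a point of the slice is the Bessel operator $x$ plus a truncated matrix potential.

\subsection{The Wronskian and its expansion over paths}
From now on we also use series with coefficients in $W$ or $\End(W)$. On these, constant maps such as $x$ and $\pi$ act coefficientwise, and \eqref{eq:model} plays no role.

\begin{defn}\label{def:kappa}
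Let $E\in\End(W)$ act on the $a$th column by $a-1$, and let $\iota^*:W\to D$ be the projection onto $\bigoplus_jD_j^{(j)}$. For $L\in\cP$ put
\begin{equation}\label{eq:Omega}
\Omega_L(s)=\sum_{m\geq0}\frac{(-s)^m}{m!}\,\frac1{(m+E)!}\,X_L^m,\qquad
\kappa_L(s)=-\iota^*\,\Omega_L'(s)\,\Omega_L(s)\inv\iota .
\end{equation}
The series $\Omega_L$ is entire, and $\Omega_L(0)=1/E!$ is invertible. Let $\Xi_L=\Omega_L\inv\iota\in\Hom(D,W)[[s]]$, and define $G_L\in\End(W)$ on principal parts $p$ by
\[
G_L(p)=\Res_{s=0}\,\Xi_L(s)p(s).
\]
\end{defn}

We drop the subscript $L$ when it is clear. To see that $\Omega$ is a Wronskian matrix, put
\[
\delta=-\partial,\qquad \sH=-\partial s\partial,\qquad \Psi(s)=\sum_{m\geq0}\frac{(-s)^m}{m!^2}\,\pi X_L^m,\qquad \Sol(L)=\{\psi\in D[[s]]\mid L(\sH)\psi=0\}.
\]
We write $\delta^{J+m}=\sum_{k\geq-m}P_k\delta^{k+m}$. For a $D$-valued series $\psi$, define the $W$-valued series $\jet\psi$ by $\pr_l\jet\psi=P_{\geq l}\delta^{l-1}\psi$. Then
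\begin{equation}\label{eq:jet}
\delta\jet\psi=x\jet\psi+\iota\,\delta^J\psi .
\end{equation}

\begin{lemma}\label{lem:Psi}
We have $\sH\Psi=\Psi X_L$, $\jet\Psi=\Omega$, $\delta^J\Psi=-\iota^*\Omega'$ and $\Sol(L)=\{\Psi\xi\mid\xi\in W\}$.
\end{lemma}
\begin{proof}
On series $\psi=\sum_m\psi_m(-s)^m/m!^2$, the operator $\sH$ replaces $\psi_m$ by $\psi_{m+1}$. This gives the first identity. The second follows from \eqref{eq:comp}, and the third from \eqref{eq:jet}. Since $L[X_L]=0$, the series $\Psi\xi$ lie in $\Sol(L)$. They form a space of dimension $\dim W$ because $\Omega(0)$ is invertible. Finally, $L(\sH)\psi=0$ is the recursion $P_j\psi_{m+j}=\sum_{l\leq j}P_jc_l\psi_{m+l-1}$. So a solution is determined by the $P_j\psi_m$ with $m<j$, and $\dim\Sol(L)\leq\dim W$.
\end{proof}

\begin{defn}\label{def:path}
A \emph{path} is a sequence $\gamma=(j_0,l_1,j_1,\dots,l_r,j_r)$ in $\{1,\dots,n-1\}$ with $r\geq1$ and $l_h\leq\min(j_{h-1},j_h)$ for all $h$. Put
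\[
c_\gamma=P_{j_0}c_{l_1}P_{j_1}\cdots c_{l_r}P_{j_r},\qquad|\gamma|=r-1+\sum_{h=1}^r(j_h-l_h).
\]
Let $\Pi(j,k,m)$ be the finite set of paths with $j_0=j$, $j_r=k$ and $|\gamma|=m$. For $l\leq\min(j,k)$ and $\sigma,\tau>0$, let
\begin{equation}\label{eq:K}
K^l_{jk}(\sigma,\tau)=\sigma^{-j}\int_0^{\min(\sigma,\tau)}\rho^{l-1}\,\frac{(\sigma-\rho)^{j-l}}{(j-l)!}\,\frac{(\tau-\rho)^{k-l}}{(k-l)!}\,d\rho .
\end{equation}
For $0<\sigma_0\leq1$, and with $\sigma_r=1$, let
\[
\omega_\gamma(\sigma_0)=\int_{(0,1]^{r-1}}\prod_{h=1}^rK^{l_h}_{j_{h-1}j_h}(\sigma_{h-1},\sigma_h)\,d\sigma_1\cdots d\sigma_{r-1}.
\]
The \emph{weights} of $\gamma$ are $\wt(\gamma)=\omega_\gamma(1)$ and $\wt_m(\gamma)=\frac1{m!}\int_0^1\sigma^m\omega_\gamma(\sigma)\,d\sigma$.
\end{defn}

The weights depend only on $\gamma$, and they are positive. They are also rational. Indeed, the integral operator on $(0,1]$ with kernel $K^l_{jk}$ is the map $\phi\mapsto\int_\rho^1\frac{(\tau-\rho)^{k-l}}{(k-l)!}\phi(\tau)\,d\tau$ followed by $\rho^m\mapsto\frac{(m+l-1)!}{(m+j)!}\sigma^m$, and $K^l_{jk}(\sigma,1)$ is the image of $(1-\rho)^{k-l}/(k-l)!$ under the second map. So $\omega_\gamma$ is a polynomial with rational coefficients.

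\begin{prop}[Expansion over paths]\label{prop:paths}
For $L\in\cP$ we have
\begin{equation}\label{eq:kappa}
\kappa_L(s)=\sum_\gamma\wt(\gamma)\,c_\gamma\,s^{|\gamma|},
\end{equation}
and the block $D_k^{(b)}\to D_j^{(a)}$ of $G_L-1$ is
\begin{equation}\label{eq:G}
\frac{(a-1)!\,(k-b)!}{(b-1)!}\sum_{\gamma\in\Pi(j,k,\,a-b+k-j-1)}\wt_{j-a}(\gamma)\,c_\gamma .
\end{equation}
In particular, $\kappa_L\in\cR$ and $G_L\in1+\Fil^1$.
\end{prop}
\begin{proof}
Fix $z\in D$ and a small real number $S>0$. Put $\psi(s)=\Psi(s)\Xi(S)z$ and $\phi=\delta^J\psi$. By Lemma~\ref{lem:Psi}, $(\jet\psi)(S)=\iota z$ and $\phi(S)=\kappa(S)z$. Taylor's formula at $S$ gives, for $l\leq k$,
\begin{equation}\label{eq:Taylor}
P_k\delta^{l-1}\psi(\rho)=\frac{(S-\rho)^{k-l}}{(k-l)!}P_kz+\int_\rho^S\frac{(\tau-\rho)^{k-l}}{(k-l)!}P_k\phi(\tau)\,d\tau .
\end{equation}
One checks on monomials that $\sH^m=\partial^ms^m\delta^m$. So $L(\sH)\psi=0$ reads
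\[
\partial^j(s^jP_j\phi)=\sum_{l\leq j}\partial^{l-1}\big(s^{l-1}P_jc_l\delta^{l-1}\psi\big).
\]
Integrate $j$ times from $0$. The powers of $s$ make all boundary terms vanish, and we obtain
\[
\sigma^jP_j\phi(\sigma)=\sum_{l\leq j}\int_0^\sigma\frac{(\sigma-\rho)^{j-l}}{(j-l)!}\,\rho^{l-1}P_jc_l\delta^{l-1}\psi(\rho)\,d\rho .
\]
Substituting \eqref{eq:Taylor} yields a linear integral equation on $(0,S]$:
\[
\phi(\sigma)=\sum_{j,k}\ \sum_{l\leq\min(j,k)}P_jc_lP_k\Big(K^l_{jk}(\sigma,S)z+\int_0^SK^l_{jk}(\sigma,\tau)\phi(\tau)\,d\tau\Big).
\]
We have $0<K^l_{jk}\leq1$ on $(0,1]^2$. Hence, for small $S$, iteration gives an absolutely and uniformly convergent series for the bounded function $\phi$. As $K^l_{jk}$ is homogeneous of degree $k-l$, this series is
\[
\phi(S\sigma)=\sum_\gamma S^{|\gamma|}\omega_\gamma(\sigma)\,c_\gamma z\qquad(0<\sigma\leq1).
\]
Setting $\sigma=1$ proves \eqref{eq:kappa}.

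Next, $\Xi(S)z=E!\,(\jet\psi)(0)$. So \eqref{eq:Taylor} at $\rho=0$ gives, for $a\leq j$,
\[
P_j\pr_a\Xi(S)=(a-1)!\Big(\frac{S^{j-a}}{(j-a)!}P_j+\sum_{\gamma:\,j_0=j}S^{|\gamma|+j-a+1}\wt_{j-a}(\gamma)\,c_\gamma\Big).
\]
For $z\in D_k$, the vector $G z^{(b)}$ is $(k-b)!/(b-1)!$ times the coefficient of $S^{k-b}$ in $\Xi(S)z$. The first term contributes $z^{(b)}$, and the others give \eqref{eq:G}.

Finally, the inequalities $l_{h+1}\leq j_h$ show by telescoping that
\begin{equation}\label{eq:ineq}
|\gamma|\geq j_r-l_h\qquad(1\leq h\leq r).
\end{equation}
Thus $|\gamma|\geq\max(0,j_r-j_0)$, which gives the last assertion.
\end{proof}

\subsection{Parametrization of the slice}
Define a differential operator $\cD=\cD_L$ with coefficients in $\End(D)[[s]]$ by
\[
\cD\psi=\delta^J\psi+\iota^*\Omega'\Omega\inv\jet\psi .
\]
It annihilates $\Sol(L)$ by Lemma~\ref{lem:Psi}. For a suitable series $\eta$ it has the form
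\begin{equation}\label{eq:D}
\cD=\delta^J-\kappa\,\delta^{J-1}-\eta\,\delta^{J-2}-\cdots .
\end{equation}

\begin{lemma}\label{lem:div}
Let $\mathcal B$ be a differential operator with coefficients in $\End(D)[[s]]$ that annihilates $\Sol(L)$. Suppose that $\mathcal BP_k$ has order at most $k+m$ for all $k$. Then $\mathcal B=\mathcal Q\cD$ for a unique differential operator $\mathcal Q$, and $\mathcal Q$ has order at most $m$.
\end{lemma}
\begin{proof}
If $m\geq0$, then $\mathcal B=f\delta^{J+m}+\cdots$, and subtracting $f\delta^m\cD$ lowers $m$. When $m=-1$, the remainder is $R\circ\jet$ with $R\in\Hom(W,D)[[s]]$. It annihilates $\Psi$, so $R\Omega=0$ and $R=0$. Uniqueness follows by comparing leading coefficients.
\end{proof}

\begin{prop}[Explicit parametrization of the Slodowy slice]\label{prop:slice}
For $L\in\cP$ put
\[
Z_L=2s\kappa_L'+\kappa_L+[J,\kappa_L]\in\cR,\qquad u_L=x+Z_L\in\cS .
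\]
\begin{enumerate}[(a)]
\item The operator $H_L=-s\partial^2-(J+1)\partial+Z_L$, which induces $u_L$ on $W$, satisfies $H_L\cD_L=\cD_L\sH$.
\item We have $G_Lu_LG_L\inv=X_L$.
\item The map $L\mapsto u_L$ is an isomorphism $\cP\to\cS$, with inverse $u\mapsto L_u$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Since $\sH$ preserves $\Sol(L)$, Lemma~\ref{lem:div} gives $\cD\sH=H\cD$ with $H$ of order at most two. From \eqref{eq:D} and $\delta^m\sH=(-s\delta^2+(m+1)\delta)\delta^m$ we get
\[
\cD\sH=-s\delta^{J+2}+(J+1+s\kappa)\delta^{J+1}+(s\eta-\kappa J)\delta^J+\cdots .
\]
On the other hand, for any series $Z$,
\[
(-s\delta^2+(J+1)\delta+Z)\cD=-s\delta^{J+2}+(J+1+s\kappa)\delta^{J+1}+\big(s\eta-2s\kappa'-(J+1)\kappa+Z\big)\delta^J+\cdots .
\]
The three displayed coefficients determine $H$, and they agree for $Z=Z_L$.

(b) We work with Laurent series with $\log s$ adjoined. By \eqref{eq:jet}, applied to $\psi$ and to $\Psi$,
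\begin{equation}\label{eq:var}
\delta(\Omega\inv\jet\psi)=\Xi\,\cD\psi .
\end{equation}
Suppose that $\psi\in-\Psi\xi\log s+D((s))$ with $\xi\in W$. Then $\cD\psi\in D((s))$ because $\cD\Psi=0$, and $\Omega\inv\jet\psi\in-\xi\log s+W((s))$. So \eqref{eq:var} gives
\begin{equation}\label{eq:res}
\Res_{s=0}\,\Xi\,\cD\psi=\xi .
\end{equation}
Now let $p\in s^{-J}D[[s]]$ and $\xi=G(p)$. Choose $\zeta\in-\xi\log s+W((s))$ with $\delta\zeta=\Xi p$, and put $Y=\Omega\zeta$. Then $\delta Y-xY$ takes values in $\iota(D)$. Hence $Y=\jet\psi$ for
\[
\psi=\pi Y=\Psi\zeta\ \in\ -\Psi\xi\log s+D((s)),
\]
and $\cD\psi=p$ by \eqref{eq:var}. By Lemma~\ref{lem:Psi}, $\sH\psi\in-\Psi X_L\xi\log s+D((s))$. By (a), $\cD\sH\psi=H_Lp$. Applying \eqref{eq:res} to $\sH\psi$ gives $G(H_Lp)=X_LG(p)$. The map $G$ is invertible by Proposition~\ref{prop:paths}.

(c) Since $G_L\in1+\Fil^1$, part (b) says that $L_{u_L}=L$. Thus the morphism $L\mapsto u_L$ has a polynomial left inverse, so it is a closed embedding. By \eqref{eq:dim} it is an isomorphism.
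\end{proof}

%=============================================
\section{Explicit description of the Maffei--Nakajima isomorphism}\label{sec:main}
%=============================================

\subsection{Solution of Maffei's system}
Fix an admissible quadruple, with operators $C_l$ as in \eqref{def:C}. For $0\leq i\leq n-1$ put
\begin{equation}\label{eq:Li}
L_i(t)=\sum_{j>i}P_j\prod_{m=i+1}^{j}(t-\theta_m)-\sum_{l>i}C_l\prod_{m=i+1}^{l-1}(t-\theta_m).
\end{equation}
This polynomial belongs to the space $\cP$ attached to $(D_{>i},J-i)$. Let $\kappa_i=\kappa_{L_i}$ be the series given by \eqref{eq:Omega} or \eqref{eq:kappa} for this graded space. In particular $\kappa_{n-1}=0$. For $\theta=0$ we simply have $L_i=t^{J-i}-\sum_{l>i}C_lt^{l-i-1}$.

\begin{thm}[Explicit solution to Maffei's system]\label{thm:sol}
For all $d,v,\theta$ and every admissible quadruple, Maffei's system has a unique solution. Under the identification \eqref{eq:model}, it is given by \eqref{eq:shape} with
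\begin{equation}\label{eq:sol}
\alpha_i=s\partial+J-i+s(\kappa_{i+1}-\kappa_i),\qquad\beta_i=-\partial+\kappa_{i+1}-\kappa_i .
\end{equation}
Moreover, $u_i=u_{L_i}=x_i+2s\kappa_i'+\kappa_i+[J,\kappa_i]$.
\end{thm}
\begin{proof}
\emph{Existence.} Condition (M1) follows from \eqref{eq:dict} and \eqref{eq:Rdeg}, because $\kappa_i\in\cR$. By Lemma~\ref{lem:chain}, it remains to check \eqref{eq:chain} with $u_i=u_{L_i}$. After a shift of the grading we may take $i=0$. Put
\[
L^+=P_1+L_1,\qquad L^\circ=(t-\theta_1)L^+=L_0+C_1\in\cP .
\]
Let $\cD^+$ be $\cD_{L_1}$ extended by the identity on $D_1$, and let $H^+$ be $H_{L_1}$ extended by $\sH$ on $D_1$. Then
\[
\cD^+=\delta^{J-1}-\kappa_1\delta^{J-2}-\cdots,\qquad H^+\cD^+=\cD^+\sH,\qquad \Sol(L^+)=\Sol(L_1).
\]
Lemma~\ref{lem:div} holds for $\cD^+$, with $k-1$ in place of $k$ and with the same proof. Write $\cD^\circ,H^\circ,\kappa^\circ$ for the objects attached to $L^\circ$. Since
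\[
\Sol(L^+)\subseteq\Sol(L^\circ),\qquad(\sH-\theta_1)\Sol(L^\circ)\subseteq\Sol(L^+),
\]
there are first order operators $\alpha,\beta$ with
\begin{equation}\label{eq:Darboux}
\cD^\circ=\beta\,\cD^+,\qquad\cD^+(\sH-\theta_1)=\alpha\,\cD^\circ .
\end{equation}
The left-hand sides are $\delta^J-\kappa^\circ\delta^{J-1}-\cdots$ and $-s\delta^{J+1}+(J+s\kappa_1)\delta^J+\cdots$. Comparing the two leading coefficients gives
\[
\beta=\delta+\kappa_1-\kappa^\circ,\qquad\alpha=-s\delta+J+s(\kappa_1-\kappa^\circ).
\]
By \eqref{eq:Darboux}, $\beta\alpha\cD^\circ=\cD^\circ(\sH-\theta_1)$ and $\alpha\beta\cD^+=\cD^+(\sH-\theta_1)$. Proposition~\ref{prop:slice}(a) and the uniqueness in Lemma~\ref{lem:div} now give
\begin{equation}\label{eq:dress}
\beta\alpha+\theta_1=H^\circ,\qquad\alpha\beta+\theta_1=H^+ .
\end{equation}

The polynomials $L_0$ and $L^\circ$ differ only in the coefficient $c_1$. So $\kappa_0-\kappa^\circ$ involves only paths with some $l_h=1$, and by \eqref{eq:ineq} the series $(\kappa_0-\kappa^\circ)P_k$ is divisible by $s^{k-1}$. Hence $\kappa_0-\kappa^\circ$ acts by zero on $D'_1$, and $s(\kappa_0-\kappa^\circ)$ acts by zero on $D'_0$. Thus $\alpha$ and $\beta$ induce the maps $\alpha_0$ and $\beta_0$ of \eqref{eq:sol}, and \eqref{eq:dress} becomes
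\[
\beta_0\alpha_0+\theta_1=u_{L^\circ},\qquad\alpha_0\beta_0+\theta_1=u_{L_1}.
\]
Finally, $u_{L^\circ}+\iota C_1\pi$ lies in $\cS$, because $y\iota=0$ and $\pi y=0$. Its polynomial is $L^\circ-C_1=L_0$ by Lemma~\ref{lem:comp}(b). So it equals $u_{L_0}$ by Proposition~\ref{prop:slice}(c), and \eqref{eq:chain} holds.

\emph{Uniqueness.} For $\theta=0$ this is due to Maffei. In general, take any solution of (M1) and \eqref{eq:chain}. We use descending induction on $i$, starting from $D'_{n-1}=0$, and assume that $u_{i+1}=u_{L_{i+1}}$. Put $u^\circ=\beta_i\alpha_i+\theta_{i+1}=u_i-\iota_iC_{i+1}\pi_i\in\cS_i$. Then $\alpha_iu^\circ=u_{i+1}\alpha_i$ and $u^\circ\beta_i=\beta_iu_{i+1}$. By \eqref{eq:ends},
\begin{equation}\label{eq:uniq}
\alpha_i(u^\circ)^m\iota_i=u_{i+1}^m\iota_{i+1},\qquad\pi_i(u^\circ)^m\beta_i=\pi_{i+1}u_{i+1}^m\qquad(m\geq0).
\end{equation}
Composing the second identity with $\alpha_i$ gives $\pi_i(u^\circ)^m(u^\circ-\theta_{i+1})=\pi_{i+1}u_{i+1}^m\alpha_i$. Since $L_i+C_{i+1}=(t-\theta_{i+1})(P_{i+1}+L_{i+1})$, it follows that
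\[
(L_i+C_{i+1})[u^\circ]=L_{i+1}[u_{i+1}]\,\alpha_i=0 .
\]
By Lemma~\ref{lem:comp}(b) and Proposition~\ref{prop:slice}(c), this determines $u^\circ$ and gives $u_i=u_{L_i}$. Then \eqref{eq:uniq} determines $\alpha_i$ and $\beta_i$, by Lemma~\ref{lem:comp}(c).
\end{proof}

\subsection{Flag realization of $M_\theta(d,v)$}
Let $Q_l(t)=\prod_{m=1}^l(t-\theta_m)$. For $u\in\cS$ put
\[
\epsilon_l=P_{\geq l}\,\pi\,Q_{l-1}(u):W\to D_{\geq l},\qquad
\nabla=\sum_jP_j\pi\,Q_j(u):W\to D,\qquad
W_l=\bigcap_{b>l}\ker\epsilon_b .
\]
With $G=G_{L_u}$, Proposition~\ref{prop:slice}(b) and \eqref{eq:comp} give
\begin{equation}\label{eq:eps}
\epsilon_l=P_{\geq l}\,\pi\,Q_{l-1}(x)\,G .
\end{equation}
So the $\epsilon_l$ are obtained from the $\pr_lG$ by a unitriangular substitution, and they identify $W$ with $\bigoplus_lD_{\geq l}$. In particular $\dim W/W_l=\dim D'_l$. From \eqref{eq:eps} and the definitions,
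\begin{equation}\label{eq:epsrel}
\epsilon_b\,\iota=P_b,\qquad\epsilon_b(u-\theta_b)=\epsilon_{b+1}+P_b\nabla .
\end{equation}
Consequently
\begin{equation}\label{eq:high}
\epsilon_b(u-\theta_l)p=P_b\nabla p\qquad(p\in W_l,\ b\geq l).
\end{equation}
The following maps are therefore well defined:
\begin{equation}\label{eq:inverse}
\begin{aligned}
\widehat A_l&=\text{inclusion}:W_l\to W_{l+1},&\qquad
\widehat B_{l-1}&=u-\theta_l-\iota P_{\geq l}\nabla:W_l\to W_{l-1},\\
\widehat\Gamma_l&=\iota:D_l\to W_l,&
\widehat\Delta_l&=P_l\nabla:W_l\to D_l .
\end{aligned}
\end{equation}

\begin{thm}[Explicit flag realization of $M_\theta(d,v)$]\label{thm:flag}
For all $d,v,\theta$, the assignment \eqref{def:tphi} is an isomorphism $\tphi:M_\theta(d,v)\to\tcS_\theta(d,v)$, described as follows.
\begin{enumerate}[(a)]
\item The image $(u,F_\bullet)$ of $[A,B,\Gamma,\Delta]$ is given by
\[
u=x+2s\kappa_0'+\kappa_0+[J,\kappa_0],\qquad
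F_l=W_l\cap\ker\sum_{b=1}^lA_{b\to l}\Gamma_{\to b}\,\epsilon_b,
\]
where $\epsilon_b$ is given by \eqref{eq:eps} and $G=G_{L_0}$ by \eqref{eq:G}. For $\theta=0$ this reads
\[
F_l=G\inv\ker\begin{pmatrix}A_{1\to l}\Gamma_{\to1}&A_{2\to l}\Gamma_{\to2}&\cdots&\Gamma_{\to l}\end{pmatrix},
\]
the kernel being taken in the sum of the first $l$ columns of $W$.
\item The preimage of $(u,F_\bullet)$ is the quadruple induced by \eqref{eq:inverse} on the spaces $V_l=W_l/F_l$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: the formula for $F_l$.} Start with a stable quadruple. The formula for $u$ is part of Theorem~\ref{thm:sol}. Write $\tA_{0\to l}=\tA_{l-1}\cdots\tA_0$, with components $q_l:W\to V_l$ and $\alpha_{0\to l}=\alpha_{l-1}\cdots\alpha_0:W\to D'_l$. By (M2), $\tA_i$ intertwines $\tB_i\tA_i+\theta_{i+1}$ with $\tB_{i+1}\tA_{i+1}+\theta_{i+2}$. Therefore
\begin{equation}\label{eq:inter}
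\tA_{0\to l-1}(u-\theta_l)=\tB_{l-1}\tA_{0\to l}\qquad(1\leq l\leq n),
\end{equation}
which shows that $(u-\theta_l)F_l\subseteq F_{l-1}$. Apply $P_{>l}\pi_{l-1}$ to the second component of \eqref{eq:inter}. By \eqref{eq:ends} and $\pi_{l-1}\iota_{l-1}=P_l$, we get
\[
P_{>l}\pi_{l-1}\alpha_{0\to l-1}(u-\theta_l)=\pi_l\alpha_{0\to l}.
\]
By induction, $\pi_l\alpha_{0\to l}=\epsilon_{l+1}$ for all $l$. Hence $\ker\alpha_{0\to l}\subseteq W_l$, and equality holds because $\dim W/W_l=\dim D'_l$. Also \eqref{eq:shape} gives $q_{l+1}=A_lq_l+\Gamma_{\to l+1}\epsilon_{l+1}$, so
\begin{equation}\label{eq:q}
q_l=\sum_{b\leq l}A_{b\to l}\Gamma_{\to b}\,\epsilon_b .
\end{equation}
This proves the formula for $F_l$.

\emph{Step 2: recovering the quadruple.} The equation $L_0[u]=0$ says that $\nabla=\sum_bC_b\epsilon_b$. Together with \eqref{eq:q} and \eqref{eq:epsrel}, this gives $q_l\widehat\Gamma_l=\Gamma_l$ and, on $W_l$,
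\[
q_{l+1}\widehat A_l=A_lq_l,\qquad\Delta_lq_l=\sum_{b\leq l}P_lC_b\epsilon_b=\widehat\Delta_l .
\]
The first component of \eqref{eq:inter} is $q_{l-1}(u-\theta_l)=B_{l-1}q_l$, and $q_{l-1}\iota P_{\geq l}=0$. Hence $q_{l-1}\widehat B_{l-1}=B_{l-1}q_l$ on $W_l$. So the subspaces $q_l(W_l)$ contain the images of the $\Gamma_l$ and are preserved by $A$ and $B$. By stability, $q_l$ induces an isomorphism $W_l/F_l\cong V_l$. Thus $(u,F_\bullet)\in\tcS_\theta(d,v)$, and (b) returns the original point.

\emph{Step 3: surjectivity.} Now start with any $(u,F_\bullet)\in\tcS_\theta(d,v)$. Since $Q_l(u)F_l=0$, we have $F_l\subseteq W_l$, and $V_l=W_l/F_l$ has dimension $v_l$. If $p\in F_l$, then $(u-\theta_l)p\in F_{l-1}\subseteq W_{l-1}$, so $P_{\geq l}\nabla p=0$ by \eqref{eq:high}. Hence the maps \eqref{eq:inverse} descend to the $V_l$. They satisfy \eqref{eq:ADHM}, as both sides are induced by $u-\iota P_{>i}\nabla$.

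Expanding each block of $L_u$ in the basis $Q_0,Q_1,\dots$, we may write
\[
L_u=\sum_jP_jQ_j-\sum_l\widehat C_lQ_{l-1},\qquad\widehat C_l\in\End(D_{\geq l}).
\]
Then $\nabla=\sum_l\widehat C_l\epsilon_l$, because $L_u[u]=0$. For $z\in D_{\geq l}$, let $z_{[l]}\in W_l$ be the vector with $\epsilon_lz_{[l]}=z$ and $\epsilon_bz_{[l]}=0$ for $b\neq l$. We have $\nabla z_{[l]}=\widehat C_lz\in D_{\geq l}$. So \eqref{eq:epsrel} shows that $z_{[l]}=\iota z$ for $z\in D_l$, and that $\widehat B_{l-1}z_{[l]}=z_{[l-1]}$ for $l\geq2$. Hence $\Gamma_{\to l}z$ is the class of $z_{[l]}$, and
\[
C_lz=P_{\geq l}\nabla z_{[l]}=\widehat C_lz .
\]
Thus our quadruple has $L_0=L_u$, and its matrix is $u$. By \eqref{eq:q}, its map $q_l$ restricts to the quotient map $W_l\to V_l$. Therefore the quadruple is stable and its flag is $F_\bullet$.

\emph{Step 4: algebraicity.} The maps $u$ and $\tA_{0\to l}$ depend polynomially on the quadruple, and $\tA_{0\to l}$ has constant rank on the stable locus. The pair $(u,F_\bullet)$ is invariant under $\prod_i\mathrm{GL}(V_i)$ by (a). So $\tphi$ is a morphism. Conversely, the $W_l/F_l$ form vector bundles on $\tcS_\theta(d,v)$, and local trivializations show that (b) is a morphism.
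\end{proof}

\subsection{Examples}
In both examples $\theta=0$.

\begin{ex}
Let $D=D_3$ have any dimension, so that $x$ has rectangular Jordan type $(3,\dots,3)$. Formula \eqref{eq:kappa} gives
\begin{align*}
\kappa_0&=\tfrac13C_3+\big(\tfrac1{12}C_2+\tfrac1{36}C_3^2\big)s+\big(\tfrac1{20}C_1+\tfrac1{120}(C_2C_3+C_3C_2)+\tfrac1{270}C_3^3\big)s^2+\cdots,\\
\kappa_1&=\tfrac12C_3+\big(\tfrac13C_2+\tfrac1{12}C_3^2\big)s+\cdots .
\end{align*}
Higher terms act by zero. By Theorem~\ref{thm:sol} and \eqref{eq:block},
\[
\alpha_0=\begin{pmatrix}\frac13C_3&1&0\\[2pt] \frac12C_2+\frac19C_3^2&\frac16C_3&1\end{pmatrix},\qquad
\beta_0=\begin{pmatrix}1&0\\[2pt] \frac16C_3&1\\[2pt] \frac12C_2+\frac19C_3^2&\frac13C_3\end{pmatrix},
\]
\[
u=\begin{pmatrix}\frac13C_3&1&0\\[2pt] \frac12C_2+\frac16C_3^2&\frac13C_3&1\\[2pt]
C_1+\frac16(C_2C_3+C_3C_2)+\frac2{27}C_3^3&\frac12C_2+\frac16C_3^2&\frac13C_3\end{pmatrix},\qquad
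u_1=\begin{pmatrix}\frac12C_3&1\\[2pt] C_2+\frac14C_3^2&\frac12C_3\end{pmatrix}.
\]
Multiplying out confirms that $u=\beta_0\alpha_0+\iota C_1\pi$ and $u_1=\alpha_0\beta_0$.
\end{ex}

\begin{ex}\label{ex:32}
Let $n=5$, $D=D_2\oplus D_3$ with $D_2=\langle f\rangle$ and $D_3=\langle e\rangle$, and $v=(1,2,2,1)$. This is the case of complete flags and Jordan type $(3,2)$. Consider the stable quadruple with $A_1=0$, $\Delta_2=0$ and
\begin{gather*}
A_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad B_2=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
A_3=\Delta_3=\begin{pmatrix}0&1\end{pmatrix},\quad B_1=\begin{pmatrix}1&0\end{pmatrix},\\
B_3=\Gamma_3=\begin{pmatrix}1\\0\end{pmatrix},\quad\Gamma_2=\begin{pmatrix}0\\1\end{pmatrix}.
\end{gather*}
Then $C_2f=e$, $C_2e=0$, and all other $C_l$ vanish. The only path that contributes is $\gamma=(3,2,2)$, with $|\gamma|=0$ and $\omega_\gamma=\frac16$. Writing $e_a=e^{(a)}$ and $f_a=f^{(a)}$, we obtain
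\[
u:\quad e_3\mapsto e_2\mapsto e_1\mapsto0,\qquad f_2\mapsto f_1+\tfrac23e_3,\qquad f_1\mapsto\tfrac13e_2 .
\]
The map $G$ sends $f_1$ to $f_1+\frac13e_3$ and fixes the other basis vectors. Hence $F_l$ is spanned by the first $l$ vectors in the list
\[
f_1-\tfrac13e_3,\quad e_1,\quad e_2,\quad e_3,\quad f_2 .
\]
In particular, $F_1$ does not lie in the first column, so the correction $G$ cannot be omitted.
\end{ex}

%=============================================
\section{Applications}\label{sec:appl}
%=============================================

\subsection{Positivity of Maffei's coefficients}
Let $\theta=0$. Maffei shows that the blocks of $\alpha_i$ and $\beta_i$ are noncommutative polynomials in the $P_jC_lP_k$, and proves inequalities for their linear coefficients \cite[Lemma~18]{Maf05}. We can now list all the coefficients. Let $C_\gamma$ be the product $c_\gamma$ for $c_l=C_l$, and let $\gamma-i$ be the sequence obtained by subtracting $i$ from every entry of $\gamma$.

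\begin{cor}\label{cor:pos}
Let $\theta=0$ and $m=a-b+k-j$. The blocks $D_k^{(b)}\to D_j^{(a)}$ of $u-x$, $\alpha_i-\alpha_i^0$ and $\beta_i-\beta_i^0$ are, respectively,
\begin{align*}
&\frac{(a-1)!\,(k-b)!}{(b-1)!\,(j-a)!}\,(2m+1+j-k)\sum_{\gamma\in\Pi(j,k,m)}\wt(\gamma)\,C_\gamma,\\
&\frac{(a-1)!\,(k-i-b)!}{(b-1)!\,(j-i-1-a)!}\sum_{\gamma\in\Pi(j,k,m)}\big(\wt(\gamma-i-1)-\wt(\gamma-i)\big)\,C_\gamma,\\
&\frac{(a-1)!\,(k-i-1-b)!}{(b-1)!\,(j-i-a)!}\sum_{\gamma\in\Pi(j,k,m-1)}\big(\wt(\gamma-i-1)-\wt(\gamma-i)\big)\,C_\gamma .
\end{align*}
Every $C_\gamma$ in these sums has a strictly positive rational coefficient.
\end{cor}
\begin{proof}
In the last two sums we have $|\gamma|\leq k-i-2$. By \eqref{eq:ineq}, all entries of $\gamma$ are then at least $i+2$, so $\gamma-i$ and $\gamma-i-1$ are paths. The formulas now follow from Theorem~\ref{thm:sol}, \eqref{eq:kappa} and \eqref{eq:block}.

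If $\Pi(j,k,m)$ is nonempty, then $m\geq\max(0,k-j)$, so $2m+1+j-k>0$. Raising $j,k,l$ by one multiplies the integrand of \eqref{eq:K} by $\rho/\sigma<1$. Hence $\wt(\gamma-i)<\wt(\gamma-i-1)$.
\end{proof}

\begin{rmk}
No other coefficients for the $C_\gamma$ are valid for all $n,d,v$, so no term can be dropped. To see this, fix $r_0$. Let $D$ have as a basis the sequences of Definition~\ref{def:path} with entries at most $r_0$ and $0\leq r\leq r_0$, graded by $j_0$. Let $P_jc_lP_k$ prepend $(j,l)$, giving zero if $r$ would exceed $r_0$. The $c_\gamma$ for the paths in this range are linearly independent. Moreover $X_L$ is nilpotent, since $X_L-x$ raises $r$. For large $n$, the pair $(u_L,(\ker u_L^l)_l)$ lies in some $\tcS_0(d,v)$, and Theorem~\ref{thm:flag} gives a stable quadruple with $C_l=c_l$.
\end{rmk}

\subsection{The range of the earlier formulas}
In our notation, the solution given in \cite[Lemmas~4.1 and 4.5]{ILW22} is $\alpha_i=\alpha_i^0$, $\beta_i=\beta_i^0$.

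\begin{cor}\label{cor:ILW}
Let $\theta=0$. For an admissible quadruple, the following are equivalent:
\begin{enumerate}[(a)]
\item $\alpha_i=\alpha_i^0$ and $\beta_i=\beta_i^0$ for all $i$;
\item $C_l=0$ for all $l\geq2$;
\item $G_{L_0}=1$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $\beta_i^0\alpha_i^0=x_i$ and $\alpha_i^0\beta_i^0=x_{i+1}$. So these maps solve \eqref{eq:chain} if and only if $\iota_iC_{i+1}\pi_i=0$ for all $i\geq1$. By uniqueness, (a) is equivalent to (b).

By Lemma~\ref{lem:comp}(a) and Proposition~\ref{prop:slice}, (c) holds if and only if $X_{L_0}\in\cS$. Since $y\iota=0$, this means that $\sum_lC_l\pr_l$ vanishes on the image of $y$. That image is the sum of the columns with $l\geq2$, so (c) is equivalent to (b).
\end{proof}

The assumption displayed in Lemma~4.1 of the arXiv version of \cite{ILW22} mentions only the diagonal blocks $P_jC_lP_j$. Example~\ref{ex:32} shows that it has to be read as (b), that is, for all blocks. This does not affect the use made of it there for Springer fibers, on which $\Delta=0$.

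\subsection{The Kostant section of $\mathfrak{gl}_N$}
Let $D=D_N=\CC$. Then $\cS=x+\langle1,y,\dots,y^{N-1}\rangle$ is the principal slice, which contains exactly one matrix with each characteristic polynomial \cite{Ko63}. For $t_1,\dots,t_N\in\CC$ put
\[
T(s)=\sum_\mu\frac{(-s)^{|\mu|}\,\chi_\mu(t_1,\dots,t_N)}{\prod_{\square\in\mu}h(\square)\,(N+c(\square))},\qquad-\log T(s)=\sum_{m\geq1}\varphi_ms^m .
\]
Here $\mu$ runs over the partitions with at most $N$ parts, $\chi_\mu$ is the Schur polynomial, and $h(\square)$ and $c(\square)$ are the hook length and the content of a box. The series $T$ is the character expansion of the Br\'ezin--Gross--Witten integral. Its expression as a determinant of Bessel functions, which we rederive below, is well known (cf.\ \cite{MMS96}).

\begin{cor}[Explicit Kostant section]
The matrix in $\cS$ with characteristic polynomial $L=\prod_a(t-t_a)$ is
\[
x+\sum_{m=1}^Nm(2m-1)\,\varphi_m\,y^{m-1}.
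\]
\end{cor}
\begin{proof}
By Proposition~\ref{prop:slice}, the matrix is $u_L=x+2s\kappa'+\kappa$, with $s$ acting as $y$. By \eqref{eq:jet}, the matrix $-\Omega'\Omega\inv$ agrees with $x$ outside its last row. So its trace is $\kappa$, that is, $\kappa=-\partial\log\det\Omega$. It suffices to show that $\det\Omega(s)=T(s)\det\Omega(0)$.

By continuity we may assume that the $t_a$ are distinct. The Vandermonde matrix $Y=(t_b^{a-1})_{a,b}$ then diagonalizes $X_L$, and
\[
(\Omega Y)_{ab}=\sum_{m\geq a-1}\frac{(-s)^{m-a+1}}{(m-a+1)!}\cdot\frac1{m!}\cdot t_b^m .
\]
Apply the Cauchy--Binet formula, writing the summation indices as $m_a=a-1+\mu_{N+1-a}$. The three factors contribute, respectively,
\[
\frac{(-s)^{|\mu|}}{\prod_\square h(\square)},\qquad\frac{\det\Omega(0)}{\prod_\square(N+c(\square))},\qquad\chi_\mu\det Y .
\]
Summing over $\mu$ and dividing by $\det Y$ finishes the proof.
\end{proof}

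\end{document}
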